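\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem*{thma}{Theorem I}
\newtheorem*{thmb}{Theorem II}
\newtheorem*{propc}{Proposition III}
\newtheorem*{cord}{Corollary IV}
\newtheorem*{core}{Corollary V}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\He}{\mathrm{He}}
\begin{document}
\title{Young's Lattice and The Existence Of Secant Planes To Arbitrary Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that a linear series of dimension $r\geq 3$ and degree $d\geq 50r^{2}$ on any smooth curve has an $e$-secant $(e-f-1)$-plane whenever the expected dimension of the family of such planes is nonnegative. For each $r\geq 3$, this settles the existence problem for secant planes outside finitely many degrees and genera. We also show that Macdonald's virtual number of secant planes is positive when $d\geq 4r$ and the genus is at most $d^{2}/4r+1$.
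\end{abstract}
\maketitle

\section*{Introduction}
Let $\ell=(L,V)$ be a $\mathfrak{g}^{r}_{d}$ on a smooth projective curve $C$ of genus $g$. For integers $f\geq 1$ and $e$ with $1\leq e-f\leq r-1$, the \textit{secant locus}
$$V^{e-f}_{e}(\ell)=\{D\in C_{e}:\dim (V\cap H^{0}(C,L(-D)))\geq r+1-e+f\}$$
is a determinantal subvariety of the symmetric power $C_{e}$. When $\ell$ embeds $C$ in $\PP^{r}$, its points correspond to $e$-secant $(e-f-1)$-planes. Its expected dimension is
$$\varepsilon=e-f(r+1-e+f).$$
The existence problem for secant planes asks whether $\varepsilon\geq 0$ forces this locus to be nonempty. The virtual class was found in special cases by Cayley and Castelnuovo, and in general by Macdonald (\cite{Mac}, \cite[Chapter VIII]{ACGH}). However, it is an alternating sum which sometimes vanishes: a smooth plane curve has no double points, although $\varepsilon=0$ for $(r,e,f)=(2,2,1)$. Our main result says that $\PP^{2}$ is the only projective space in which such exceptions have unbounded degree.

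\begin{thma}
Let $r\geq 3$ and $d\geq 50r^{2}$. Then for every smooth curve $C$, every $\mathfrak{g}^{r}_{d}$ $\ell$ on $C$, and all $e,f$ with $\varepsilon\geq 0$, the locus $V^{e-f}_{e}(\ell)$ is nonempty.
\end{thma}

Nothing is assumed about the genus or the moduli of $C$, and $\ell$ may be incomplete. For example, if $k\geq 2$, then no series of dimension $2k$ and degree at least $200k^{2}$ is $k$-very ample.

The earlier results on arbitrary curves are surveyed in the introduction of \cite{Fa}. The problem is solved for $g-d+r\leq 1$ in \cite[p.~356]{ACGH}. Coppens and Martens \cite{CM} proved existence when $d\geq 2e-1$ and $\varepsilon\geq r-e+f$. They also showed that linearly normal curves of degree $d\geq 4r-7$ have $(2r-3)$-secant $(r-2)$-planes. Neither of their theorems applies when $\varepsilon=0$. For curves of general moduli much more is known, by work of Farkas \cite{Fa}, Cotterill \cite{Cot}, Ungureanu \cite{Un}, and Cela and Lian \cite{CL}.

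The case $\varepsilon=0$ is the essential one, and there the virtual class has a degree $N$ which depends only on $d,g,e,f$. Farkas remarked in \cite{Fa} that Macdonald's formula seemed to exhibit no usable positivity beyond the range $g-d+r\leq 1$. Our second result provides such positivity for genera of order $d^{2}$. If $f\geq 2$, let $\xi$ be the largest zero of the Laguerre polynomial $L^{(1)}_{r-1}$. If $f=1$, let $\xi$ be twice the square of the largest zero of the Hermite polynomial $\He_{e}$.

\begin{thmb}
Assume that $\varepsilon=0$ and $d>2r$. Then $N>0$ in each of the following cases:
\begin{itemize}
\item[(i)] $g\leq 2d-4r+1$;
\item[(ii)] $d\geq 4r$ and $g\leq d^{2}/4r+1$;
\item[(iii)] $g<(d-2r)^{2}/\xi+d-2r$.
\end{itemize}
\end{thmb}

The constant $\xi$ cannot be lowered for $(2r-2)$-secant $(r-2)$-planes. Indeed, if $g$ is given weight 2 and $d$ weight 1, the leading part of Castelnuovo's formula (see \cite{Fa}) is a positive multiple of $(-g)^{r-1}L^{(1)}_{r-1}(d^{2}/g)$.

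To prove Theorem II we realize $N$, up to a positive factor, as an eigenvalue of a central element in the group algebra of $S_{e}$. These eigenvalues satisfy a three-term recursion on Young's lattice with nonnegative weights. We then bound consecutive ratios, in the way that Heilmann and Lieb \cite{HL} bound the zeros of matching polynomials.

When the genus is too large for Theorem II, we construct secant planes directly.

\begin{propc}
Let $r\geq 3$, let $\beta$ be an integer with $r/2\leq\beta\leq r-1$, and put $\Delta=\lceil 2r\beta/(\beta+2)\rceil$. Suppose that $C$ maps birationally onto a nondegenerate curve of degree $d\geq 40r^{2}$ in $\PP^{r}$, and that $g>(d+\Delta)^{2}/2\Delta$. Then there is a morphism of degree greater than $2r$ from $C$ onto a smooth curve, whose general fibre spans a linear space of dimension at most $\beta-1$ in $\PP^{r}$.
\end{propc}

For $\beta=e-f$, Theorem II and Proposition III together cover all genera, and Theorem I follows. The idea of playing the vanishing of a secant number against a genus bound appears in the work of Eisenbud, Lange, Martens and Schreyer \cite{ELMS}, for $(2r-2)$-secant $(r-2)$-planes to series computing the Clifford index. We record two consequences of our theorems.

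\begin{cord}
If $r\geq 3$ and $g\geq 2000r^{3}$, then $V^{e-f}_{e}(\ell)\neq\emptyset$ for every $r$-dimensional linear series $\ell$ on $C$ and all $e,f$ with $\varepsilon\geq 0$.
\end{cord}

\begin{core}
If $d\geq 4r$ and $g\leq d^{2}/4r+1$, then $V^{e-f}_{e}(\ell)\neq\emptyset$ for every $\mathfrak{g}^{r}_{d}$ $\ell$ on $C$ and all $e,f$ with $\varepsilon\geq 0$.
\end{core}

Some lower bound on $d$ is needed in Theorem I. For each $r\geq 3$, curves of degree $4r-3$ in $\PP^{r}$ with no $(2r-2)$-secant $(r-2)$-plane are constructed in \cite{ELMS}. The best possible bound therefore lies between $4r-2$ and $50r^{2}$, and we do not determine it.

\medskip
\textit{Notation and Conventions:} The ground field is $\mathbb{C}$, and $C$ is connected. We put
$$m=f\geq 1,\qquad n=r+1-e+f\geq 2,$$
so that $\varepsilon=e-mn$. If $\varepsilon=0$, then $r=e-1+n-m=(m+1)(n-1)$ and $e\leq 2r-2$. The Hermite polynomials are defined by $\He_{0}=1$, $\He_{1}=z$ and $\He_{k+1}=z\He_{k}-k\He_{k-1}$. Partitions are identified with Young diagrams, and the box in row $i$ and column $j$ has \textit{content} $j-i$.

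\section{Preliminaries on $C_{e}$}
\subsection{\textnormal{\textit{Two Reductions}}}

\begin{lem}\label{reduce}
Suppose that $\varepsilon\geq 0$ and $V^{e-f}_{e}(\ell)=\emptyset$.
\begin{itemize}
\item[(i)] The base divisor of $\ell$ has degree less than $m$, and $\ell$ maps $C$ birationally onto its image.
\item[(ii)] If $0\leq j\leq\varepsilon$ and $P\in C_{j}$ is general, then $\ell(-P)$ is a $\mathfrak{g}^{r-j}_{d-j}$ and $V^{e-j-f}_{e-j}(\ell(-P))=\emptyset$. This locus has the same invariants $m,n$, and its expected dimension is $\varepsilon-j$.
\end{itemize}
\end{lem}

\begin{proof}
A divisor of degree $e$ lies in $V^{e-f}_{e}(\ell)$ if it contains a subdivisor of degree $m$ of the base divisor. The same is true if it contains $m$ disjoint pairs of points, each pair having a single image in $\PP^{r}$. Since $e\geq 2m$, this proves (i). For (ii), adding $P$ sends $V^{e-j-f}_{e-j}(\ell(-P))$ into $V^{e-f}_{e}(\ell)$.
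\end{proof}

\subsection{\textnormal{\textit{The Virtual Number As An Eigenvalue}}}
From here until the end of Section \ref{pos} we assume that $\varepsilon=0$. Put $A=d-g-e+1$ and $(g)_{j}=g(g-1)\cdots(g-j+1)$.

A \textit{marked permutation} is a pair $(\sigma,M)$, where $\sigma\in S_{k}$ and $M\subseteq\{1,\dots,k\}$ meets each cycle of $\sigma$ at most once. Its \textit{weight} is $A^{a}(g)_{|M|}$, where $a$ is the number of cycles disjoint from $M$. The element
$$T_{k}=\sum_{(\sigma,M)}\mathrm{weight}(\sigma,M)\,\sigma\in\mathbb{Q}[S_{k}]$$
is central. It therefore acts by a scalar $b_{\lambda}$ on the irreducible representation $S^{\lambda}$, for each partition $\lambda$ of $k$. We have $b_{\emptyset}=1$. Let $\Lambda$ be the rectangle with $n$ rows and $m$ columns.

\begin{lem}\label{eigen}
We have $N=(\dim S^{\Lambda})\,b_{\Lambda}/e!$. If $N\neq 0$, then $V^{e-f}_{e}(\ell)\neq\emptyset$.
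\end{lem}

\begin{proof}
Let $E$ be the bundle on $C_{e}$ with fibre $H^{0}(D,L|_{D})$ at $D$. The secant locus is the locus where $V\otimes\mathcal{O}\to E$ has rank at most $e-m$. By Porteous' formula its virtual class, which vanishes if the locus is empty, is $\det(c_{m+j-i}(E))_{1\leq i,j\leq n}$. This is the Schur function indexed by the transpose of $\Lambda$, evaluated at the Chern roots of $E$.

Let $x$ be the class of a divisor $p+C_{e-1}$, and let $\theta$ be the pullback of the theta class. By \cite[Lemma VIII.2.5]{ACGH} and Poincar\'e's formula,
$$\mathrm{ch}(E)=d-g+1+(\theta-A)\exp(-x),\qquad x^{e-j}\theta^{j}=(g)_{j}.$$
The $j$-th power sum of the Chern roots is thus $(-1)^{j-1}(Ax^{j}+j\theta x^{j-1})$. The product of these classes over the cycles of $\sigma\in S_{e}$ has degree $\mathrm{sgn}(\sigma)\sum_{M}\mathrm{weight}(\sigma,M)$. Transposing a partition multiplies its character by the sign, so Frobenius' expansion of Schur functions in power sums gives $N=\chi^{\Lambda}(T_{e})/e!$.
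\end{proof}

\subsection{\textnormal{\textit{A Bound For $\xi$}}}
The next lemma is what makes Theorem II and Proposition III overlap.

\begin{lem}\label{zeros}
Let $r\geq 3$, $\beta=e-m$ and $\Delta=\lceil 2r\beta/(\beta+2)\rceil$. Then $\xi<4r$ and $2\Delta-\xi\geq 2/3$.
\end{lem}

\begin{proof}
We use a classical inequality of Laguerre (cf. \cite[\S 6.2]{Sz}). If a polynomial $F$ of degree $k\geq 2$ has real simple zeros, then at each zero $z$ we have
\begin{equation}\label{lag}
3(k-2)(F''/F')^{2}\geq 4(k-1)F'''/F'.
\end{equation}
Indeed, let $s_{j}=\sum(z-z')^{-j}$, summed over the other zeros $z'$. Then $F''/F'=2s_{1}$ and $F'''/F'=3(s_{1}^{2}-s_{2})$, so (\ref{lag}) is the Cauchy--Schwarz inequality $s_{1}^{2}\leq(k-1)s_{2}$.

Note that $\beta=mr/(m+1)$. Suppose first that $m=1$, so that $r=2e-2\geq 4$. At a zero $z$ of $F=\He_{e}$, the equation $F''-zF'+eF=0$ gives $F''/F'=z$ and $F'''/F'=z^{2}-e+1$. By (\ref{lag}), $z^{2}\leq 4(e-1)^{2}/(e+2)$, that is, $\xi\leq 4r^{2}/(r+6)$. As $2\Delta\geq 4r^{2}/(r+4)$, we get $2\Delta-\xi\geq 8r^{2}/((r+4)(r+6))\geq 8/5$.

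Now let $m\geq 2$ and $k=r-1$. The polynomial $F=L^{(1)}_{k}$ satisfies $zF''+(2-z)F'+kF=0$. At $z=\xi$ this gives
$$F''/F'=(\xi-2)/\xi,\qquad F'''/F'=((\xi-2)(\xi-3)-(k-1)\xi)/\xi^{2},$$
and (\ref{lag}) becomes $(k+2)\xi\leq 4k^{2}+8-12k/\xi$. This implies $\xi<4k$, and then
$$\xi\leq\frac{4k^{2}+5}{k+2}=4r-12+\frac{21}{r+1}.$$
Since $\beta\geq 2r/3$, we have $\Delta\geq 2r-6+\lceil 18/(r+3)\rceil$. In the ranges $3\leq r\leq 5$, $6\leq r\leq 14$ and $r\geq 15$, the difference $2\Delta-\xi$ is therefore at least $6-21/4$, $4-3$ and $2-21/16$, respectively. Each of these exceeds $2/3$.
\end{proof}

\section{A Recursion On Young's Lattice}
An \textit{edge} is a pair of partitions $(\mu,\lambda)$ such that $\lambda$ is obtained from $\mu$ by removing one box.

\begin{prop}\label{rec}
Let $(\mu,\lambda)$ be an edge, let $k=|\lambda|$, and let $c$ be the content of $\mu/\lambda$. For each edge $(\lambda,\nu)$ let $c_{\nu}$ be the content of $\lambda/\nu$, and put
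$$w_{\nu}=k\,\frac{\dim S^{\nu}}{\dim S^{\lambda}}\left(1-\frac{1}{c-c_{\nu}}\right).$$
Then $w_{\nu}\geq 0$, with equality exactly when $c_{\nu}=c-1$. Moreover $\sum_{\nu}w_{\nu}=k-c$, and
\begin{equation}\label{three}
b_{\mu}=(A+g+2c-k)\,b_{\lambda}+\sum_{\nu}w_{\nu}(A+c_{\nu})\,b_{\nu}.
\end{equation}
\end{prop}

\begin{proof}
The first claim holds because $c-c_{\nu}$ is a nonzero integer. The case $k=0$ is clear, so let $k\geq 1$. Write $\tau_{j}$ for the transposition $(j,k+1)$, and let $J_{k+1}=\sum_{j\leq k}\tau_{j}$ be the Jucys--Murphy element. Let $F_{k,j}$ be the part of the sum $T_{k}$ in which $j$ is marked. We claim that
\begin{align}
T_{k+1}-F_{k+1,k+1}&=(A+J_{k+1})T_{k},\label{unmarked}\\
F_{k+1,k+1}&=gT_{k}-\sum_{j\leq k}(1-\tau_{j})F_{k,j}.\label{marked}
\end{align}
Given $\sigma\in S_{k+1}$, let $\sigma'\in S_{k}$ be obtained by deleting $k+1$ from its cycle. Either $k+1$ is fixed by $\sigma$, or $\sigma=\tau_{j}\sigma'$ with $j=\sigma(k+1)$. If $k+1$ is unmarked, it contributes a factor $A$ to the weight in the first case and a factor $1$ in the second. This gives (\ref{unmarked}). If $k+1$ is a marked fixed point, it contributes the factor $g-|M'|$, where $M'$ is the set of remaining marks. These terms add up to $gT_{k}-\sum_{j}F_{k,j}$. If $k+1$ is marked and $\sigma(k+1)=j\leq k$, we pass its mark to $j$, which preserves the weight. These terms add up to $\tau_{j}F_{k,j}$, and (\ref{marked}) follows.

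We now use Young's seminormal basis of $S^{\mu}$ (see \cite{OV}). It is indexed by chains of edges from $\mu$ to $\emptyset$, and the chains passing through $\lambda$ span the $S_{k}$-submodule $S^{\lambda}$. On a basis vector whose chain begins with $\mu,\lambda,\nu$, the elements $J_{k+1}$ and $J_{k}$ act by $c$ and $c_{\nu}$, and the corresponding diagonal entry of $\tau_{k}$ is $1/(c-c_{\nu})$.

For $a\in\mathbb{Q}[S_{k+1}]$, let $\langle a\rangle$ be the average of the diagonal entries of $a$ over the chains through $\lambda$. This is the normalized trace of $a$ composed with the $S_{k}$-equivariant projection onto $S^{\lambda}$, so it is invariant under conjugation by $S_{k}$. Hence
$$k-c=\sum_{j\leq k}\langle 1-\tau_{j}\rangle=k\langle 1-\tau_{k}\rangle=\sum_{\nu}w_{\nu}.$$
By (\ref{unmarked}) with $k-1$ in place of $k$, the element $F_{k,k}$ is diagonal in Young's basis, with entries $b_{\lambda}-(A+c_{\nu})b_{\nu}$. The elements $(1-\tau_{j})F_{k,j}$ are all conjugate under $S_{k}$. Applying $\langle\cdot\rangle$ to (\ref{unmarked}) and (\ref{marked}), we obtain
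$$b_{\mu}-(A+c)b_{\lambda}=gb_{\lambda}-\sum_{\nu}w_{\nu}\big(b_{\lambda}-(A+c_{\nu})b_{\nu}\big),$$
which is (\ref{three}).
\end{proof}

It is convenient to measure everything from the corner of $\Lambda$. Put $\gamma=d-2r$ and $s=g-d+r$. For an edge $(\mu,\lambda)$ with $\mu\subseteq\Lambda$, put $t=e-|\mu|$, $\kappa=m-n-c$ and $\kappa_{\nu}=m-n-c_{\nu}$. Then Proposition \ref{rec} reads
\begin{equation}\label{main}
b_{\mu}=(\gamma+t-2\kappa)\,b_{\lambda}-\sum_{\nu}w_{\nu}(s+\kappa_{\nu})\,b_{\nu},\qquad W:=\sum_{\nu}w_{\nu}=r-t+\kappa.
\end{equation}

We call $(\lambda,\nu)$ a \textit{successor} of $(\mu,\lambda)$ if $w_{\nu}>0$. An edge is \textit{accessible} if it can be reached from the unique edge with $\mu=\Lambda$ by passing to successors zero or more times. An accessible edge $(\mu,\lambda)$ is a \textit{bottom edge} if $\mu/\lambda$ lies in row $n$, and an \textit{upper edge} otherwise. Its \textit{level} $q$ is the number of boxes of $\Lambda/\lambda$ outside row $n$.

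\begin{lem}\label{access}
An accessible edge of level $q$ satisfies $t-2\kappa\geq 0$. In addition:
\begin{itemize}
\item[(i)] For a bottom edge, $W=r-q\geq 2$. Every successor is an upper edge of level $q+1$ and has $\kappa_{\nu}\leq q-1$.
\item[(ii)] For an upper edge, $q\geq 1$ and $W\leq r-q-1$. Every successor is a bottom edge of level $q$ or an upper edge of level $q+1$, and has $\kappa_{\nu}\leq q$.
\end{itemize}
\end{lem}

\begin{proof}
Let $p$ be the number of boxes of $\Lambda/\lambda$ in row $n$, so that $t=p+q-1$. Two boxes removed consecutively from row $n$ give $w_{\nu}=0$. Thus a bottom edge never succeeds a bottom edge. It follows that $q\geq p-1$ for a bottom edge and $q\geq p$ for an upper edge.

The box in row $i$ and column $j$ has $\kappa=(m-j)-(n-i)$, and it can only be removed after the boxes beneath it. Hence $\kappa=p-1$ for a bottom edge and $\kappa\leq p-2$ for an upper edge. Applying this to the edge and to its successors gives every assertion except $W\geq 2$ in (i). For that, suppose $\mu/\lambda$ lies in row $n$ and column $j$. Then $|\lambda|\geq nj-1$, so $W=|\lambda|-(j-n)\geq(n-1)(j+1)\geq 2$.
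\end{proof}

\section{Proof of Theorem II}\label{pos}
By Lemma \ref{eigen} we must show that $b_{\Lambda}>0$. We will prove by induction on $|\lambda|$ that every accessible edge $(\mu,\lambda)$ has $b_{\lambda}>0$ and satisfies a positive lower bound for $b_{\mu}/b_{\lambda}$, specified below.

The positivity of $b_{\lambda}$ is obtained in the same way in all cases. If the edge has a successor, it follows from the inductive hypothesis. Otherwise $|\lambda|-c=W=0$, so $\mu$ is a single row, and (\ref{three}) gives $b_{\lambda}=\prod_{0\leq i<|\lambda|}(d-e+1+i)$. This is positive because $d>2r>e$. By (\ref{main}) and Lemma \ref{access}, we then have
\begin{equation}\label{ratio}
\frac{b_{\mu}}{b_{\lambda}}\geq\gamma-\sum_{w_{\nu}>0}w_{\nu}(s+\kappa_{\nu})\frac{b_{\nu}}{b_{\lambda}}.
\end{equation}

\subsection{\textnormal{\textit{Cases (i) and (ii)}}}
Either hypothesis implies that
\begin{equation}\label{quad}
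(r-i)(s+i-1)\leq\gamma^{2}/4\qquad\text{for }0\leq i\leq r.
\end{equation}
In case (i) the sum of the two factors is $g-d+2r-1\leq\gamma$, and the first is nonnegative. In case (ii) we have $s-1\leq s_{0}:=\gamma^{2}/4r$ and $s_{0}\geq r$, so the product is at most $(r-i)(s_{0}+i)\leq rs_{0}$.

We claim that $b_{\mu}/b_{\lambda}\geq\gamma/2$. Put $i=q$ for a bottom edge and $i=q+1$ for an upper edge. Lemma \ref{access} gives $0\leq W\leq r-i$, and $\kappa_{\nu}\leq i-1$ for all successors. By induction $0<b_{\nu}/b_{\lambda}\leq 2/\gamma$. The sum in (\ref{ratio}) is therefore at most $\gamma/2$ by (\ref{quad}), which proves the claim.

\subsection{\textnormal{\textit{Case (iii)}}}
Choose $y>\xi$ such that $g-d+2r\leq\gamma^{2}/y$. Since $\kappa_{\nu}\leq m-1<r$, we always have $s+\kappa_{\nu}\leq\gamma^{2}/y$.

Suppose that $m=1$, and write $y=2z^{2}$ with $z>0$. Then $\Lambda$ is a column, and an edge with $|\lambda|=k$ has $W=2k$. By the interlacing of zeros, $\He_{k}(z)>0$ for $k\leq e$. The Hermite recursion and (\ref{ratio}) now give inductively
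$$\frac{b_{\mu}}{b_{\lambda}}\geq\gamma\,\frac{\He_{k+1}(z)}{z\,\He_{k}(z)}>0.$$

Suppose that $m\geq 2$. Let $P_{k}$ and $Q_{k}$ be the values at $y$ of the monic multiples of $L^{(1)}_{k}$ and $L^{(2)}_{k}$. By interlacing, $P_{k}>0$ for $k\leq r-1$. Since $L^{(2)}_{k}$ is proportional to the derivative of $L^{(1)}_{k+1}$, we also have $Q_{k}>0$ for $k\leq r-2$. The numbers
$$u_{j}=\frac{P_{j-1}}{yQ_{j-2}},\qquad v_{j}=\frac{Q_{j-2}}{P_{j-2}}\qquad(2\leq j\leq r)$$
are therefore positive. The contiguous relations $P_{k}=yQ_{k-1}-(k+1)P_{k-1}$ and $Q_{k}=P_{k}-kQ_{k-1}$ (see \cite[\S 5.1]{Sz}) become
$$v_{2}=1,\qquad u_{j}=1-\frac{j}{yv_{j}},\qquad v_{j+1}=1-\frac{j-1}{yu_{j}}.$$
Starting from $v_{3}\leq v_{2}$, these formulas show that both sequences are nonincreasing. We also have $v_{j}\geq u_{j}$. This is clear for $j=2$, and for $j\geq 3$ it follows from
$$v_{j}(1-u_{j})=\frac{j}{y}>\frac{j-2}{y}=u_{j-1}(1-v_{j})\geq u_{j}(1-v_{j}).$$

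We claim that an accessible edge of level $q$ satisfies
$$\frac{b_{\mu}}{b_{\lambda}}\geq\begin{cases}\gamma u_{r-q}&\text{if it is a bottom edge,}\\ \gamma v_{r-q+1}&\text{if it is an upper edge.}\end{cases}$$
The subscripts lie between $2$ and $r$ by Lemma \ref{access}. Put $j=r-q$. A bottom edge has $W=j$, and its successors have $b_{\lambda}/b_{\nu}\geq\gamma v_{j}$. Thus (\ref{ratio}) gives $b_{\mu}/b_{\lambda}\geq\gamma(1-j/(yv_{j}))=\gamma u_{j}$. An upper edge has $W\leq j-1$. If $j=1$ it has no successors, and $b_{\mu}/b_{\lambda}\geq\gamma=\gamma v_{2}$. If $j\geq 2$ its successors have $b_{\lambda}/b_{\nu}\geq\gamma\min(u_{j},v_{j})=\gamma u_{j}$, and (\ref{ratio}) gives $b_{\mu}/b_{\lambda}\geq\gamma(1-(j-1)/(yu_{j}))=\gamma v_{j+1}$. This completes the induction and the proof of Theorem II. \hfill\qedsymbol

\section{Proof of Proposition III}
\subsection{\textnormal{\textit{Curves Of Large Genus}}}
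Our first step is to place the curve on a surface of small degree. Sharp genus bounds for this purpose are proved in \cite{EH} and \cite{CCD}, for degrees at least exponential in $r$. We need a cruder bound which holds in quadratic degree.

Let $\overline{C}\subset\PP^{r}$ be an integral nondegenerate curve of degree $d$ and geometric genus $g$. Let $\Gamma\subset\PP^{r-1}$ be a general hyperplane section, with Hilbert function $h$. We recall from \cite[Chapter 3]{EH} that $\Gamma$ is in uniform position, and that
\begin{equation}\label{cast}
g\leq\sum_{k\geq 1}(d-h(k)),\qquad h(k+k')\geq\min(d,h(k)+h(k')-1).
\end{equation}
From the same source, the Hilbert function of an integral nondegenerate curve $Z\subset\PP^{r-1}$ of degree $\delta$ satisfies
\begin{equation}\label{curve}
h_{Z}(k)-h_{Z}(k-1)\geq\min(\delta,k(r-2)+1).
\end{equation}
Put $a_{k}=h(k)-h(k-1)$. Macaulay's theorem implies that $a_{k+1}\leq a_{k}$ whenever $a_{k}\leq k$. The case of equality is described by Bigatti, Geramita and Migliore (\cite{BGM}; see also \cite[Theorem 5.1]{AM}).

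\begin{thm}\label{bgm}
If a finite set of points in uniform position has $a_{k}=a_{k+1}=\delta$ with $1\leq\delta\leq k$, then it lies on an integral curve of degree $\delta$.
\end{thm}

\begin{lem}\label{surface}
Let $r\geq 3$, and let $\Delta$ be an integer with $1\leq\Delta\leq 2r-3$. If $d\geq 10\Delta^{2}$ and $g>(d+\Delta)^{2}/2\Delta$, then $\overline{C}$ lies on an integral surface of degree less than $\Delta$.
\end{lem}

\begin{proof}
\textit{Step 1: $\Gamma$ lies on an integral curve $Z$ of degree $\delta\leq M:=2\Delta$.} Suppose not, and let $k_{1}\geq M$ be minimal with $a_{k_{1}}\leq M$. By Macaulay's theorem and Theorem \ref{bgm}, the sequence $a_{k}$ decreases strictly from $k_{1}$ on until it vanishes. Hence $\sum_{k\geq k_{1}}(d-h(k))\leq\binom{M+1}{3}$. For $M\leq k<k_{1}$ we have $h(k)\geq(k-M+1)M$. Since $d\geq 5M^{2}/2$, it follows from (\ref{cast}) that
$$g\leq Md+\frac{d^{2}}{2M}+\frac{M^{3}}{6}\leq\frac{d^{2}}{M}=\frac{d^{2}}{2\Delta},$$
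contrary to our hypothesis.

\textit{Step 2: $\delta<\Delta$.} Suppose that $\delta\geq\Delta$, and let $k_{0}$ be the largest integer less than $d/M$. For $1\leq k\leq k_{0}$, B\'ezout's theorem and (\ref{curve}) give
$$h(k)=h_{Z}(k)\geq r+(k-1)\Delta\geq(k-\tfrac12)\Delta+1.$$
Every positive integer $k\leq 3k_{0}$ is a sum of at most three integers in this range, so (\ref{cast}) gives $h(k)\geq\min(d,(k-\frac32)\Delta)$. As $(3k_{0}-\frac32)\Delta\geq\frac32d-\frac92\Delta\geq d$, this inequality holds for all $k\geq 1$. By convexity,
$$g\leq\int_{1/2}^{\infty}\max\big(0,d-(z-\tfrac32)\Delta\big)\,dz=\frac{(d+\Delta)^{2}}{2\Delta},$$
which is again a contradiction.

\textit{Step 3: The curves $Z$ sweep out a surface.} This is a lifting statement of the kind proved by differential methods in \cite{CC}; we include a short argument. For a general linear form $\eta$, let $\Gamma_{\eta}\subset Z_{\eta}$ be the hyperplane section and the curve just found. Since $d>\delta(\Delta+1)$, a form of degree at most $\Delta+1$ on $\PP^{r}$ vanishes on $\Gamma_{\eta}$ if and only if it vanishes on $Z_{\eta}$. The forms of degree $\Delta$ with this property make up a vector bundle on a dense open set $U$ of linear forms. They cut out $Z_{\eta}$ as a set, and as a scheme at its smooth points, as one sees from the cones over $Z_{\eta}$ (cf. \cite{Mum}). Thus $\mathcal{Z}=\{(\eta,z):z\in Z_{\eta}\}$ is closed in $U\times\PP^{r}$. It is irreducible, since its fibres over $U$ are irreducible curves.

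Let $F$ be a local section of this bundle, and let $\partial_{l}F$ be its derivative at $\eta$ in the direction of a linear form $l$. If $z\in\Gamma_{\eta}$ and $l(z)=0$, then $z$ is stationary to first order as $\eta$ moves in the direction $l$, because the hyperplane is transverse to $\overline{C}$. Hence $(\partial_{l}F)(z)=0$. The functional $l\mapsto(\partial_{l}F)(z)$ is therefore a multiple of $l\mapsto l(z)$. It follows that all the forms
$$l_{1}\,\partial_{l_{2}}F-l_{2}\,\partial_{l_{1}}F$$
vanish on $\Gamma_{\eta}$. They have degree $\Delta+1$, so they vanish on $Z_{\eta}$. Consequently $l(z)=0$ implies $(\partial_{l}F)(z)=0$ for every $z\in Z_{\eta}$.

Now let $(l,\dot z)$ be a tangent vector to $\mathcal{Z}$ at a general point $(\eta,z)$. It satisfies $(\partial_{l}F)(z)+dF_{z}(\dot z)=0$ for all $F$. If $l(z)=0$, we conclude that $\dot z$ is tangent to $Z_{\eta}$. So the differential of $\mathcal{Z}\to\PP^{r}$ has rank at most 2, and the closure of the image is an integral surface containing $\overline{C}$. Its general hyperplane section is integral and contains $Z_{\eta}$, so its degree is $\delta$.
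\end{proof}

\subsection{\textnormal{\textit{Surfaces Of Small Degree}}}
It is known from the work of Reid \cite{Re} that surfaces of small degree are ruled by curves of small degree. We prove the precise version that we need.

\begin{lem}\label{ruled}
Let $r\geq 3$, let $\beta$ be an integer with $r/2\leq\beta\leq r-1$, and let $S\subset\PP^{r}$ be an integral nondegenerate surface of degree $\delta<2r\beta/(\beta+2)$. Then some resolution $X$ of $S$ admits a fibration over a smooth curve $B$ of genus less than $r$, whose general fibre $R$ is a smooth rational curve with $H\cdot R<\beta$. Here $H$ is the pullback of the hyperplane class.
\end{lem}

\begin{proof}
Note that $\beta\geq 2$. The hypothesis is equivalent to $2r-\delta>2\delta/\beta$, and it implies $\delta<2r-2$ and $\delta<\beta^{2}$. Let $X$ be a resolution not isomorphic to $\PP^{2}$. The pullback $Y$ of a general hyperplane is a smooth irreducible curve with a $\mathfrak{g}^{r-1}_{\delta}$, which is nonspecial by Clifford's theorem. Hence $g(Y)\leq\delta-r+1<r$, and
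$$\omega:=-K_{X}\cdot H=\delta+2-2g(Y)\geq 2r-\delta>2\delta/\beta.$$
Since $Y^{2}>0$, the curve $Y$ dominates the base of any fibration of $X$, so the bound on the genus of $B$ will be automatic.

The class $G=K_{X}+\frac{2}{\beta}H$ has negative intersection with the nef class $H$, so it is not pseudoeffective. By the cone theorem there is a $K_{X}$-negative extremal ray on which $G$ is negative. Either this ray is spanned by a $(-1)$-curve, or it defines a $\PP^{1}$-bundle, or the surface is $\PP^{2}$ (\cite[Theorems 1.24 and 1.28]{KM}). In the first case the $(-1)$-curve $E$ has $H\cdot E<\beta/2$, and we contract it. The image of $H$ is nef. The image of $G$ is not pseudoeffective, because $G$ is its pullback plus a positive multiple of $E$. We may therefore repeat the process. If it ends with a $\PP^{1}$-bundle, the general fibre has $-2+\frac{2}{\beta}H\cdot R<0$, as required.

Otherwise we obtain a birational morphism $X\to\PP^{2}$ and an expression
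$$H=aH_{0}-\sum\alpha_{i}E_{i},\qquad 0\leq\alpha_{i}<\beta/2,$$
where $H_{0}$ is the pullback of a line and the $E_{i}$ are the total transforms of the exceptional curves. As $H$ is nef, the largest multiplicity $\alpha$ is attained at a proper point of $\PP^{2}$. The lines through that point give a fibration with $H\cdot R=a-\alpha$. Suppose that $a-\alpha\geq\beta$. Then $a>3\alpha$ and $a\geq\beta>\delta/\beta$. Using $\sum\alpha_{i}=3a-\omega$, we find that
$$\delta=a^{2}-\sum\alpha_{i}^{2}\geq a(a-3\alpha)+\alpha\omega>\frac{\delta}{\beta}(a-3\alpha)+\frac{2\delta}{\beta}\alpha=\frac{\delta}{\beta}(a-\alpha)\geq\delta.$$
This contradiction shows that $H\cdot R<\beta$.
\end{proof}

\textit{Proof of Proposition III:} Since $\beta\leq r-1$, we have $2r\beta/(\beta+2)\leq 2r-4+4/(r+1)$. Hence $\Delta\leq 2r-3$ and $d\geq 10\Delta^{2}$. By Lemma \ref{surface}, the image $\overline{C}$ of $C$ lies on an integral surface $S$ of degree $\delta\leq\Delta-1<2r\beta/(\beta+2)$. Let $X\to B$ be given by Lemma \ref{ruled}.

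The general hyperplane section of $S$ has at most $\binom{\delta-1}{2}<d$ singular points. So $\overline{C}$ is not contained in the singular locus of $S$, and $C\to S$ lifts to $X$. The image of $C$ does not lie in a fibre of $X\to B$, because $H$ is nef and $d>\beta$. We thus obtain a finite morphism $C\to B$, of degree $c$ say. Its general fibre is mapped into a rational curve of degree at most $\beta-1$, and so it spans a linear space of dimension at most $\beta-1$.

It remains to bound $c$. A general ratio of linear forms generates $\mathbb{C}(C)$ over $\mathbb{C}(B)$ and has degree $d$. The Castelnuovo--Severi inequality therefore gives $g\leq c\,g(B)+(c-1)(d-1)$. If $c\leq 2r$, then $g\leq 2r^{2}+(2r-1)d\leq 2rd$. But $g>d^{2}/4r\geq 10rd$, so $c>2r$. \hfill\qedsymbol

\section{Proofs of Theorem I and Corollaries IV and V}
\textit{Proof of Theorem I:} Suppose that $V^{e-f}_{e}(\ell)=\emptyset$. We first reduce to the case $\varepsilon=0$. If $(m,n)\neq(1,2)$, we apply Lemma \ref{reduce}(ii) with $j=\varepsilon$, and the new series has dimension $(m+1)(n-1)\geq 3$. If $(m,n)=(1,2)$, then $e=r$, and we take $j=r-3$. This produces a three-dimensional series with $V^{2}_{3}=\emptyset$. Its locus $V^{2}_{4}$, which has expected dimension $0$, is then empty too. In both cases the inequality $d\geq 50r^{2}$ is preserved.

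So assume that $\varepsilon=0$ and $r\geq 3$. Then $N=0$ by Lemma \ref{eigen}, and Theorem II(iii) shows that $g\geq\gamma^{2}/\xi$, where $\gamma=d-2r\geq 49r^{2}$. Put $\beta=e-m=mr/(m+1)$, so that $r/2\leq\beta\leq r-1$, and let $\Delta$ be as in Proposition III. By Lemma \ref{zeros},
$$\left(\frac{d+\Delta}{\gamma}\right)^{2}\leq\left(1+\frac{4}{49r}\right)^{2}<1+\frac{1}{6r}<\frac{2\Delta}{\xi}.$$
Therefore $g>(d+\Delta)^{2}/2\Delta$.

By Lemma \ref{reduce}(i), $\ell$ maps $C$ birationally onto a curve of degree $d'$, where $d\geq d'>d-m\geq 40r^{2}$. Proposition III applies to this curve. A general fibre of the resulting morphism avoids the base points of $\ell$ and consists of more than $2r>e$ distinct points. Any $e$ of them impose at most $\beta=e-f$ conditions on $\ell$, so their sum belongs to $V^{e-f}_{e}(\ell)$. This is a contradiction. \hfill\qedsymbol

\medskip
\textit{Proof of Corollary IV:} If the locus is empty, then $d<50r^{2}$ by Theorem I, and $\ell$ is birational by Lemma \ref{reduce}(i). Castelnuovo's bound gives $g\leq d^{2}/(2r-2)<2000r^{3}$. \hfill\qedsymbol

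\medskip
\textit{Proof of Corollary V:} For $0\leq j<r$ we have $d-j\geq 4(r-j)$ and $(d-j)^{2}/(r-j)\geq d^{2}/r$. The hypotheses therefore survive the reduction to $\varepsilon=0$ given by Lemma \ref{reduce}(ii). The result now follows from Theorem II(ii) and Lemma \ref{eigen}. \hfill\qedsymbol

\end{document}
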